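# Church synthesis over continuous time without finite variability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabinovich and Fattal proved that Church's synthesis problem for monadic second-order logic (MSO) over the non-negative reals is decidable for finitely variable signals. We remove the finite variability assumption. For every class of signals with mild closure properties, realizability by a causal or a strongly causal operator is expressed by a computable MSO sentence. Synthesis is therefore decidable for Borel signals over the reals, and for arbitrary signals and full MSO over the rationals. For finitely variable signals and deterministic parity automata, we show that synthesis is polynomial-time equivalent to solving parity games. This answers a question of Rabinovich and Fattal.

## 1. Introduction

### The problem

We work in ZFC. Let $\mathbb T=[0,\infty)$. A *specification* is an MSO formula $\Psi(X,Y)$, where $X$ and $Y$ are tuples of set variables. It may use the order $<$ and a unary predicate $\mathrm{Rat}$ for the rationals.

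Fix a class $\mathcal C$ of subsets of $\mathbb T$. All set variables, free or bound, range over $\mathcal C$. A *signal* is a tuple of sets from $\mathcal C$. We view input signals as maps $X:\mathbb T\to A$ and output signals as maps $Y:\mathbb T\to B$, where $A$ and $B$ are finite alphabets.

An operator $F$ from input signals to output signals is

- *causal* if $F(X)(t)$ depends only on $X|_{[0,t]}$;
- *strongly causal* if $F(X)(t)$ depends only on $X|_{[0,t)}$.

We call these the two *modes*. The specification $\Psi$ is *realizable over $\mathcal C$* in a mode if some operator $F$ of that mode satisfies $\Psi(X,F(X))$ for every input signal $X$.

A signal is *finitely variable* (FV) if it has finitely many discontinuities, or *jumps*, in each bounded interval.

### Previous results

Büchi and Landweber [4] solved Church's problem over $\omega$, and Rabinovich [17] proved decidability over every countable ordinal. Over the reals, Jenkins, Ouaknine, Rabinovich and Worrell [12] treated definable operators on right-continuous FV signals.

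To my knowledge, the best results for arbitrary operators in dense time are the following.

- **Decidability.** Causal realizability of $\mathrm{MSO}[<]$ specifications over FV signals is decidable (Rabinovich and Fattal [18, Theorem 1.6]).
- **Complexity.** Fattal placed this problem in NP for deterministic parity automata, and in P for deterministic Büchi automata, as reported in [18, §7]. It is left open there whether a polynomial algorithm exists even for three priorities.

Finite variability is essential to the proof in [18], where the output player wins automatically if the jumps of the input accumulate.

### New results

A *well-ordered partition* is a partition $(J_\alpha)_{\alpha<\beta}$ of $\mathbb T$ into nonempty intervals, indexed in increasing order by an ordinal. Singleton intervals are allowed, and $\beta$ is necessarily countable. Call $\mathcal C$ *admissible* if:

- **(C1)** $\emptyset,\mathbb T\in\mathcal C$.
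- **(C2)** If $Z\in\mathcal C$ and $\rho:[t,\infty)\to[t',\infty)$ is an order isomorphism, with $t,t'\in\mathbb T$, then $\rho(Z\cap[t,\infty))\in\mathcal C$.
- **(C3)** If $(J_\alpha)$ is a well-ordered partition and all $Z_\alpha\in\mathcal C$, then $\bigcup_\alpha(Z_\alpha\cap J_\alpha)\in\mathcal C$.

The class of all sets, the Borel sets and the $F_\sigma$ sets are admissible. So is the class of *Zeno sets*: those $Z$ such that, for every $t$, membership in $Z$ is constant on some interval $(t,t+\varepsilon)$.

**Theorem 1.** *From a specification $\Psi$ and a mode one can compute an $\mathrm{MSO}[<,\mathrm{Rat}]$ sentence $\Psi^\sharp$ with the following property. For every admissible class $\mathcal C$, the specification $\Psi$ is realizable over $\mathcal C$ in that mode if and only if $\Psi^\sharp$ holds in $\mathcal C$.*

**Corollary 2.** *In both modes, realizability of MSO specifications is decidable over:*

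1. *the Borel subsets of $\mathbb T$;*
2. *the $F_\sigma$ sets, and the Zeno sets;*
3. *the time domain $\mathbb Q_{\ge0}$, with arbitrary signals and unrestricted set quantifiers;*
4. *the FV sets.*

The causal half of item 4 contains the main theorem of [18]. Item 1 uses Manthe's theorem [14], and items 2–4 use Rabin's theorem [16].

Theorem 1 is optimal in the following sense. A sentence is realizable exactly when it is true. Hence, for every admissible class, synthesis is many-one equivalent to the monadic theory of that class. In particular, "Borel" cannot be replaced by "arbitrary" in item 1, since the full monadic theory of the real order is undecidable [19, 10].

The second theorem settles the complexity question. The automaton format is given in Section 6.

**Theorem 3.** *Consider FV signals and specifications given by deterministic parity automata. In both modes, realizability is polynomial-time many-one equivalent to deciding the winner of a parity game.*

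*An automaton with $n$ states and priorities in $\{0,\dots,d\}$ yields a game with $O(n(d+1)|A|^3|B|^3)$ vertices and priorities in $\{1,\dots,d+2\}$. Every realizable specification is realized by a finite-state controller with one timer.*

So the problem is solvable in polynomial time for **every fixed number of priorities** [15, 20]. In general it is in $\mathrm{UP}\cap\mathrm{coUP}$ [13] and is solvable in quasi-polynomial time [5]. Polynomial-time algorithms for parity games have recently been announced; see [21] and its references. Combined with them, Theorem 3 puts the whole problem in P. Nothing else here depends on those announcements.

### Method and credits

We continue the interruption game of [18] through the countable ordinals. Strategies are turned into operators by a variant of the prediction method of Hardin and Taylor [11].

The main step, in Section 4, is to solve this game. The recursion is modelled on those of McNaughton [15] and Zielonka [20]. Untimed games of ordinal length were solved by Cristau and Horn [7]. The additional difficulty here is that the outcome of a limit stage depends on whether time tends to a rational, to an irrational, or to infinity. Both players influence which of these occurs.

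Theorem 3 adapts the "tick and blame" condition from timed games [8, 6].

## 2. From formulas to ordinal automata

To evaluate a formula *on an interval $J$*, we restrict its parameters to $J$, let points range over $J$, and let sets range over $\{Z\cap J:Z\in\mathcal C\}$.

We need the following form of the composition theorem of Feferman–Vaught [9] and Shelah [19].

**Lemma 4.** *From $\Psi(X,Y)$ one can compute formulas $\tau_1(X,Y),\dots,\tau_p(X,Y)$, exactly one of which holds in any structure, and an MSO sentence $\Phi$ about words over $\{1,\dots,p\}$, with the following property.*

*Let $\mathcal C$ be admissible, let $X,Y$ be signals, and let $(J_\alpha)_{\alpha<\beta}$ be a well-ordered partition. Let $i_\alpha$, the* type *of $J_\alpha$, be the index of the formula $\tau_i$ that holds on $J_\alpha$. Then $\Psi(X,Y)$ holds if and only if the word $(i_\alpha)_{\alpha<\beta}$ satisfies $\Phi$.*

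*Proof.* By (C1) and (C3), $\mathcal C$ contains all intervals, including singletons. So we may use set variables only, with the atoms $Z\subseteq Z'$, $Z\subseteq\mathrm{Rat}$, "$Z$ is a singleton", and "every point of $Z$ is below every point of $Z'$".

We use induction on the formula. Any finite list of formulas can be made exclusive and exhaustive by passing to its complete Boolean combinations.

An inclusion holds if and only if it holds on every piece. A set is a singleton if and only if it meets exactly one piece and is a singleton there. The order atom holds if and only if it holds on every piece and no piece meeting $Z'$ strictly precedes a piece meeting $Z$. Boolean connectives are immediate.

For $\exists Z\,\varphi$, let $\tau_i$ and $\Phi$ be the data for $\varphi$, and use the list of formulas $\exists Z\,\tau_i$. The new sentence says that there is a word $(i_\alpha)$ satisfying $\Phi$ such that $\exists Z\,\tau_{i_\alpha}$ holds on $J_\alpha$ for each $\alpha$. This is correct because a global witness restricts to local witnesses, and local witnesses can be glued by (C3). ∎

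We also use Büchi's determinization theorem for countable ordinals [2, 3]; see also [1].

**Theorem (Büchi).** *From an MSO sentence $\Phi$ about words over a finite alphabet $\Sigma$ one can compute a finite set $V$, a state $v_0\in V$, maps $\delta:V\times\Sigma\to V$ and $\ell:2^V\to V$, and a set $\mathrm{Acc}\subseteq V$, with the following property. For a word $(i_\alpha)_{\alpha<\beta}$ of countable ordinal length, put $v_{\alpha+1}=\delta(v_\alpha,i_\alpha)$. For limit ordinals $\lambda\le\beta$, put*
$$v_\lambda=\ell(\{v: v_\alpha=v\text{ for cofinally many }\alpha<\lambda\}).$$
*Then the word satisfies $\Phi$ if and only if $v_\beta\in\mathrm{Acc}$.*

In Sections 3 and 4 we fix $\Psi$, a mode, an admissible class $\mathcal C$, and the automaton obtained from these two results. The automaton does not depend on $\mathcal C$.

## 3. The forecast game

The *kind* $\kappa(t)$ of $t\in[0,\infty]$ is $\mathrm{rat}$ if $t$ is rational, and $\mathrm{irr}$ otherwise. In particular, $\kappa(\infty)=\mathrm{irr}$. The finite set of *states* is
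$$S=V\times\{\mathrm{rat},\mathrm{irr}\}\times\{\mathrm{open},\mathrm{closed}\}.$$
A *position* is a pair $(s,t)$ in which the second component of $s$ is $\kappa(t)$. At an open position the signals have been fixed on $[0,t)$. At a closed position with $t<\infty$ they have been fixed on $[0,t]$.

The players are $\mathsf I$ (input) and $\mathsf O$ (output). A *round* from a position $(s,t)$ with $t<\infty$ has the following steps.

0. If $s$ is open, $\mathsf I$ chooses the input letter at $t$ and $\mathsf O$ chooses the output letter at $t$. In causal mode $\mathsf I$ goes first. In strongly causal mode $\mathsf O$ goes first.
1. $\mathsf I$ chooses a *forecast* $\tilde X$, the restriction of an input signal to $(t,\infty)$.
2. $\mathsf O$ chooses a *reply* $\tilde Y$, the restriction of an output signal to $(t,\infty)$.
3. $\mathsf I$ chooses $t'\in(t,\infty]$. On $(t,t')$ the signals are fixed to be $\tilde X$ and $\tilde Y$.
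4. If $t'<\infty$, then $\mathsf I$ chooses the input letter $a'$ at $t'$. The output letter at $t'$ is $\tilde Y(t')$, with one exception: in causal mode, if $a'\ne\tilde X(t')$, then $\mathsf O$ chooses it freely.

The round fixes both signals on an interval from $t$ to $t'$, called its *piece*. If the piece has type $i$ and $v$ is the first component of $s$, the next position is
$$\big((\delta(v,i),\kappa(t'),\mathrm{closed}),\,t'\big).$$

For $C\subseteq S$ and a kind $\kappa$, write
$$L_\kappa(C)=(\ell(C_V),\kappa,\mathrm{open}),$$
where $C_V$ is the projection of $C$ to $V$. At a limit stage $\lambda$ the time is $t_\lambda=\sup_{\alpha<\lambda}t_\alpha$. The state is $L_{\kappa(t_\lambda)}(C)$, where $C$ is the set of states occurring cofinally below $\lambda$.

The game starts at $((v_0,\mathrm{rat},\mathrm{open}),0)$ and ends when the time is $\infty$. Times increase strictly, so this happens at a countable stage. Player $\mathsf O$ wins if the first component of the final state is in $\mathrm{Acc}$.

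The pieces form a well-ordered partition, so by (C3) the play produces signals $X$ and $Y$. By Section 2, $\mathsf O$ wins if and only if $\Psi(X,Y)$ holds. Strategies may depend on the entire history of moves.

**Proposition 5.** *$\Psi$ is realizable if and only if $\mathsf O$ has a winning strategy.*

*Proof.* Suppose $F$ realizes $\Psi$. At every stage, the input fixed so far extends to a signal, by (C3). Player $\mathsf O$ maintains the invariant that the output fixed so far agrees with $F(X)$ for every such extension $X$.

When $\mathsf O$ has to choose a letter in step 0 or step 4, the input already fixed determines the value of $F$ at that time, and he plays this value. In step 2 he applies $F$ to the past input followed by the forecast, and plays the restriction of the result to $(t,\infty)$. By causality, this reply is correct on $(t,t')$. It is also correct at $t'$ if $a'=\tilde X(t')$ or if $F$ is strongly causal. The invariant persists at limits. So the final output is $F(X)$, and $\mathsf O$ wins.

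Conversely, let $\sigma$ be a winning strategy. Fix a well-ordering of the input signals. For an input signal $X$, let $\pi_X$ be the play in which $\mathsf O$ follows $\sigma$ and $\mathsf I$ plays as follows.

- In steps 0 and 4 she plays the actual value of $X$.
- In step 1 she takes the least signal that agrees with $X$ on some interval $(t,t+\varepsilon)$. Her forecast $\tilde X$ is its restriction to $(t,\infty)$.
- In step 3 she plays $t'=\inf\{r>t:X(r)\ne\tilde X(r)\}$, where $\inf\emptyset=\infty$. The choice of forecast ensures $t'>t$.

The input produced by $\pi_X$ is $X$. Let $F(X)$ be its output. Then $F(X)$ is a signal and $\Psi(X,F(X))$ holds. It remains to check that $F$ has the required mode.

Suppose $X$ and $X'$ agree on $[0,r)$, and in causal mode also at $r$. Suppose the two plays coincide up to a position at a time $t<r$. Then they have the same steps 0–2 in the next round, because the forecast depends only on the input immediately after $t$. If $t'<r$ in either play, then $t'$ and step 4 are also the same in both. By transfinite induction, the first stage $\alpha$ with time at least $r$ is the same in both plays.

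If $\alpha$ is zero or a limit, then its time is $r$ and the two histories coincide. The output at $r$ is chosen in step 0, from the same information in both plays.

If $\alpha=\gamma+1$, then round $\gamma$ has the same forecast $\tilde X$ and reply $\tilde Y$ in both plays, and $t'\ge r$ in both. In strongly causal mode, both outputs at $r$ equal $\tilde Y(r)$. The same holds in causal mode if $X(r)=\tilde X(r)$. In the remaining case both plays have $t'=r$ and the same letter $a'$, so $\sigma$ chooses the same output.

In all cases $F(X)(r)=F(X')(r)$. ∎

## 4. Solving the game

### 4.1 Truncated games

The induction needs a larger family of games. A *truncated game* $G$ consists of:

- a set $U\subseteq S$ of *live states*;
- thresholds $0<h_0<\dots<h_k=\infty$, where $k\ge0$ and $h=h_0$ is called the *horizon*;
- a payoff function $w$.

A position $(s,t)$ is *live* if $s\in U$ and $t<h$. Otherwise it is *terminal*. The function $w$ assigns a winner to each terminal position. It may depend only on $s$ and on which of the *cells*
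$$[0,h_0),\ [h_0,h_1),\ \dots,\ [h_{k-1},h_k),\ \{\infty\}$$
contains $t$.

A play may start at any position $(s,t)$ with $t<h$, whether live or not. It follows the rules of Section 3 and stops at the first terminal position at a stage $\alpha>0$, where $w$ names the winner. Thus at least one round is played, and every play stops. The forecast game is the case $U=S$, $h=\infty$.

The continuation of a play depends only on its current position, because suprema and cofinal sets depend only on tails. So a player may switch to a new strategy at any stage.

The *shape* of $G$ is the finite object consisting of $U$, the sequence of kinds of the thresholds, and the table of $w$.

**Lemma 6.** *Whether a player has a winning strategy from $(s,t)$, where $t<h$, depends only on $s$ and the shape of $G$.*

*Proof.* Take two games of the same shape, and starting positions $(s,t)$ and $(s,\hat t)$. Match $t$ with $\hat t$, and match corresponding thresholds. Matched points have the same kind.

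By Cantor's theorem, the rationals in corresponding open gaps between these points are order isomorphic. Extending to the reals gives an order isomorphism $[t,\infty]\to[\hat t,\infty]$ that preserves kinds and thresholds. By (C2), it induces a bijection between moves. It preserves types of pieces, suprema and payoffs. ∎

We may therefore say that a player *wins $G$ from $s$*. To *solve* $G$ is to find, for each $s\in S$, a player who wins $G$ from $s$.

**Proposition 7.** *Every truncated game is determined from every state. An algorithm that does not depend on $\mathcal C$ solves a game, given its shape, by asking whether certain MSO sentences hold in $\mathcal C$. The algorithm halts whatever answers it receives.*

We prove this by induction on $|U|$, for all thresholds and payoffs simultaneously.

### 4.2 The base case

If $U=\emptyset$, the game lasts one round. It has a bounded finite number of moves, so it is determined.

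In causal mode, $\mathsf O$ wins from an open state $s$ if and only if the following holds for all $t<h_0<\dots<h_{k-1}$ of the prescribed kinds:
$$\bigwedge_{a\in A}\bigvee_{b\in B}\forall\tilde X\,\exists\tilde Y\Big[W_\infty\wedge\forall t'>t\bigwedge_{a'\in A}\bigvee_{b'\in B}\Big(\big(a'=\tilde X(t')\to b'=\tilde Y(t')\big)\wedge W(t')\Big)\Big].$$

Here $(a,b)$ and $(a',b')$ are the letters at $t$ and $t'$. The formula $W(t')$ says that the position reached has payoff $\mathsf O$. It is a finite disjunction over the type of the piece and the kind and cell of $t'$. The type is expressed by relativizing $\tau_i$ to the piece and substituting the endpoint letters. The formula $W_\infty$ says the same for the choice $t'=\infty$. So the whole condition is an MSO sentence computable from $s$ and the shape.

For a closed state, omit $a$ and $b$. In strongly causal mode, begin with $\bigvee_b\bigwedge_a$ and require $b'=\tilde Y(t')$ unconditionally.

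### 4.3 Tools for the inductive step

Now let $U\ne\emptyset$, and assume that we can solve all games with fewer live states. Write $\bar P$ for the opponent of a player $P$.

We use two ways of *conceding* live positions to $P$, that is, making them terminal with payoff $P$.

- For $u\in U$, the game $G[u\mapsto P]$ concedes the positions $(u,t)$ with $t<h$. Its live states are $U\setminus\{u\}$.
- For rational $T\in(0,h)$, the game $G^{P,T}$ concedes the positions $(s,t)$ with $s\in U$ and $T\le t<h$. Its live states are $U$, and $T$ is added as a new threshold and horizon. Its shape does not depend on $T$.

In both cases, terminal positions of $G$ keep their payoffs. If $H$ is either of these games, two facts follow directly.

**(a)** If $\bar P$ wins $H$ from $s$, then $\bar P$ wins $G$ from $s$. Indeed, her winning strategy never ends at a conceded position.

**(b)** Suppose $P$ follows a winning strategy for $H$ inside $G$. Then either he wins $G$, or after at least one round he reaches a conceded position and $G$ has not stopped.

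A *seed* of $G$ is a pair $(u,P)$ such that $u\in U$ and $P$ wins $G$ from $u$.

Say that $P$ *controls* $G$ if $P$ wins $G[u\mapsto P]$ from $s$ for all $u,s\in U$. By the induction hypothesis, control can be tested.

**Lemma 8.** *Given a seed of $G$, we can solve $G$. If some player does not control $G$, we can find a seed.*

*Proof.* Given a seed $(u,P)$, solve $G[u\mapsto P]$. Wherever $\bar P$ wins that game, she wins $G$ by (a). Wherever $P$ wins it, he wins $G$ by (b): if he reaches a conceded position, he switches to his winning strategy from $u$.

If $P$ does not control $G$, then $\bar P$ wins some $G[u\mapsto P]$ from some $s\in U$. By (a), $(s,\bar P)$ is a seed. ∎

A *full limit* is a limit stage whose set of cofinal states is $U$. Its time $t$ is at most $h$, and its state is $L_{\kappa(t)}(U)$.

The *owner* of $G$ is the player
$$P=w\big(L_{\kappa(h)}(U),h\big),$$
who wins at a full limit at time $h$. A kind $\kappa$ is *bad in $G$* if $L_\kappa(U)\notin U$ and this state has payoff $\bar P$ in the cell $[0,h)$.

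For the rest of the section, $P$ denotes the owner of $G$. Fix a sequence $u_0,u_1,\dots$ of elements of $U$ in which every element occurs infinitely often.

### 4.4 The inductive step

**Lemma 9.** *If no kind is bad in $G$, we can solve $G$.*

*Proof.* By Lemma 8 we may assume that $P$ controls $G$. We show that $P$ wins from every live position, which gives a seed.

He plays in phases indexed by ordinals. In phase $\lambda+n$, where $\lambda$ is zero or a limit and $n<\omega$, he follows a winning strategy for $G[u_n\mapsto P]$. By (b), he either wins $G$ or reaches a live position with state $u_n$. In the second case the next phase starts.

Suppose all phases below a limit ordinal $\lambda$ are completed. Then the play reaches a full limit. If its time is $h$, then $P$ wins because he is the owner. Otherwise, since no kind is bad, either $P$ wins or the position is live. In the latter case phase $\lambda$ starts.

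Every play stops, and this one can stop only with a win for $P$. ∎

Let $G'=G^{P,T}$ for some rational $T\in(0,h)$.

**Lemma 10.** *Given a solution of $G'$, we can solve $G$.*

*Proof.* If $\bar P$ wins $G'$ from some state in $U$, then (a) gives a seed of $G$. If $P$ does not control $G$, then Lemma 8 gives one.

So assume that $P$ controls $G$ and wins $G'$ from every state in $U$. By Lemma 6, he wins $G^{P,T'}$ from every state in $U$, for every rational $T'\in(0,h)$. We show that he wins $G$ from every live position.

Fix a sequence $z_n<h$ tending to $h$. For $n=0,1,\dots$, he does the following.

1. He follows a winning strategy for $G[u_n\mapsto P]$ until that game stops.
2. He picks a rational $T_n<h$ above both $z_n$ and the current time. He follows a winning strategy for $G^{P,T_n}$ until that game stops.

By (b), each step either wins $G$ or ends at a live position of $G$. In the latter case, step 1 ends in state $u_n$, and step 2 ends at a time in $[T_n,h)$. If all steps are completed, the play reaches a full limit at time $h$, which $P$ wins. ∎

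**Lemma 11.** *If $\mathrm{irr}$ is bad in $G$, we can solve $G'$.*

*Proof.* By Lemma 8 applied to $G'$, we may assume that $\bar P$ controls $G'$. By Lemma 6, she then controls $G^{P,T'}$ for every rational $T'\in(0,h)$. We show that she wins $G'$ from every live position, using Cantor's nested interval argument.

Enumerate the non-negative rationals as $r_0,r_1,\dots$, and put $T_{-1}=T$. Phase $n$ starts with a state in $U$ at a time $x_n<T_{n-1}$. She chooses a rational $T_n$ such that
$$x_n<T_n<T_{n-1},\qquad\text{and}\qquad T_n<r_n\ \text{ if }\ r_n>x_n.$$
She then follows a winning strategy for $G^{P,T_n}[u_n\mapsto\bar P]$.

Until this auxiliary game stops, all positions are live in $G'$. It stops at a position with payoff $\bar P$. There are two possibilities.

- The position is terminal in $G$ with payoff $\bar P$. Then she wins $G'$.
- The position is $(u_n,x_{n+1})$ with $x_{n+1}<T_n$. Then phase $n+1$ starts.

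If all phases are completed, the play reaches a full limit at time $x=\sup_n x_n$. We have $x_n<x\le T_n<T$ for all $n$. If $r_n\le x_n$, then $r_n<x$. If $r_n>x_n$, then $x\le T_n<r_n$. So $x$ is irrational.

The position is therefore $(L_{\mathrm{irr}}(U),x)$. Since $\mathrm{irr}$ is bad in $G$, this position is terminal with payoff $\bar P$, both in $G$ and in $G'$. ∎

*Proof of Proposition 7.* The base case was treated in Section 4.2. The inductive step has three cases.

1. **No kind is bad in $G$.** Apply Lemma 9.
2. **The kind $\mathrm{irr}$ is bad in $G$.** Apply Lemma 11 and then Lemma 10.
3. **Only $\mathrm{rat}$ is bad in $G$.** The horizon $T$ of $G'$ is rational, and the position $(L_{\mathrm{rat}}(U),T)$ keeps its payoff $\bar P$. So the owner of $G'$ is $\bar P$, and $\mathrm{rat}$ is not bad in $G'$. Hence $G'$ falls under case 1 or case 2. Solve it, and apply Lemma 10.

This procedure operates on shapes only. It makes finitely many calls to games with fewer live states, and it asks questions only in the base case. So it halts whatever the answers are. ∎

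## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Run the algorithm of Proposition 7 on the forecast game, following both answers to every question. The resulting binary tree has no infinite branch. It is therefore finite, and we can compute it.

For each branch that declares $\mathsf O$ the winner from the initial state, form the conjunction of its questions, negating those answered "no". Let $\Psi^\sharp$ be the disjunction of these conjunctions. For admissible $\mathcal C$, this sentence holds exactly when $\mathsf O$ wins the forecast game. Proposition 5 completes the proof. ∎

*Proof of Corollary 2.* We use two known results. The monadic theory of $(\mathbb R,<)$ is decidable when set quantifiers range over the $F_\sigma$ sets (Rabin [16, Theorem 2.9]; see also [14, §1]). It is also decidable when they range over the Borel sets (Manthe [14, Theorem 1.1]). Both results pass to $\mathbb T$ by relativizing to a closed half-line.

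Adding $\mathrm{Rat}$ preserves decidability. In both classes, countability is expressed by "has no nonempty perfect subset". By Cantor's theorem, every countable dense subset of $\mathbb T$ containing $0$ is carried to $\mathbb Q_{\ge0}$ by an order automorphism. So $\mathrm{Rat}$ can be replaced by an existentially quantified set with these properties.

*Items 1 and 2.* The Borel and $F_\sigma$ cases now follow from Theorem 1. A Zeno set is a countable union of intervals, so it is $F_\sigma$. Being a Zeno set is first-order definable. Hence the theory of the Zeno sets is decidable too, and Theorem 1 applies.

*Item 3.* Relativize the first-order quantifiers of $\Psi$ to $\mathrm{Rat}$, and interpret the resulting formula $\Psi'$ over the $F_\sigma$ sets. Every set of rationals is $F_\sigma$. So $\Psi'(X,Y)$ holds if and only if $\Psi(X\cap\mathbb Q,Y\cap\mathbb Q)$ holds over $\mathbb Q_{\ge0}$.

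If $F$ realizes $\Psi$, then $X\mapsto F(X\cap\mathbb Q)$ realizes $\Psi'$. If $F'$ realizes $\Psi'$, then $X\mapsto F'(X)\cap\mathbb Q$ realizes $\Psi$. Both translations preserve the mode.

*Item 4.* By compactness, a set is FV if and only if membership in it is constant immediately after every point and immediately before every positive point. This is first-order definable. Let $\Psi^{\mathrm{FV}}$ be $\Psi$ with its set quantifiers restricted to FV sets. Consider, over the $F_\sigma$ sets, the specification
$$\mathrm{FV}(X)\to\big(\mathrm{FV}(Y)\wedge\Psi^{\mathrm{FV}}(X,Y)\big).$$
An operator realizing it restricts to one realizing $\Psi$ over FV signals.

Conversely, let $F$ be a causal operator realizing $\Psi$ over FV signals. Put $F'(X)(t)=F(X_t)(t)$ if some FV signal $X_t$ agrees with $X$ on $[0,t]$, and use a fixed letter otherwise. Then $F'$ is well defined and causal, and it extends $F$. Each component of $F'(X)$ is a countable union of intervals, so it is $F_\sigma$. In strongly causal mode, use $[0,t)$ instead of $[0,t]$. ∎

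**Remark.** As in [18], we decide whether an arbitrary operator exists. Without finite variability, the operator cannot always be chosen Borel.

Over $\mathbb Q_{\ge0}$, consider Boolean signals and the specification "$\{t:X(t)\ne Y(t)\}$ is well ordered". It is realizable in strongly causal mode, as in [11]: player $\mathsf O$ copies every forecast.

Now let $F$ be a Borel strongly causal operator, and let the values of $X$ be independent fair bits. Put $E_n=X(1/n)\oplus F(X)(1/n)$. Flipping $X(1/n)$ flips $E_n$ and fixes $E_m$ for all $m>n$. So the $E_n$ are independent fair bits. Almost surely infinitely many of them equal $1$, and the specification fails.

## 6. Finitely variable signals: proof of Theorem 3

In this section all signals are FV, and $A$ and $B$ are arbitrary finite alphabets. We count time $0$ as a jump.

A *sample sequence* for $Z=(X,Y)$ is an unbounded sequence $0=t_0<t_1<\cdots$ that contains all jumps of $Z$. It gives the code
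$$Z(t_0)\,Z(t_0^+)\,Z(t_1)\,Z(t_1^+)\cdots,$$
where $Z(t^+)$ is the value immediately after $t$.

A specification is a deterministic parity automaton $\mathcal A$ over $A\times B$ whose acceptance of the code does not depend on the sample sequence. A run is accepting if the largest priority seen infinitely often is even. This is the format of the automata for $\Psi^D$ in [18], up to grouping letters in pairs. After compressing priorities we may assume $d=O(n)$.

### 6.1 A finite game

The players first choose the letters at time $0$, in the order given in step 0 of Section 3. The automaton reads this pair. Call its input letter $a'_{-1}$. Round $i\ge0$ is as follows.

1. $\mathsf I$ chooses $a_i\in A$.
2. $\mathsf O$ chooses $b_i,c_i\in B$ and a flag $f_i\in\{0,1\}$.
3. $\mathsf I$ chooses *early* or *late*, and a letter $a_i'\in A$.
4. Put $b_i'=b_i$ if the round is early, and $b_i'=c_i$ if it is late. There is one exception: in causal mode, if $a_i'\ne a_i$, then $\mathsf O$ chooses $b_i'$ freely.

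The automaton then reads $(a_i,b_i)(a_i',b_i')$. Informally, $\mathsf O$ plans to output $b_i$ before a deadline and $c_i$ at the deadline. The flag says whether the deadline is the next integer.

A round is a *tick* if it is late and $f_i=1$. It is *blamed* if it is early, or if $a'_{i-1},a_i,a_i'$ are not all equal. Player $\mathsf O$ wins if either

- there are infinitely many ticks and $\mathcal A$ accepts; or
- there are finitely many ticks and infinitely many blamed rounds.

**Lemma 12.** *$\mathsf O$ wins this game if and only if $\mathcal A$ is realizable.*

*Proof.* In both directions we construct times $0=t_0<t_1<\cdots$ and write $N_i=\lfloor t_i\rfloor+1$. We will have $t_{i+1}\le N_i$, with equality exactly at ticks. So $t_i\to\infty$ if and only if there are infinitely many ticks.

*From a strategy to an operator.* Given $X$, simulate a play against a winning strategy. Player $\mathsf I$ opens with $X(0)$ and plays $a_i=X(t_i^+)$. Set the deadline
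$$D_i=\begin{cases}N_i&\text{if }f_i=1,\\(t_i+N_i)/2&\text{if }f_i=0.\end{cases}$$
Let $t_{i+1}$ be the minimum of $D_i$ and the first jump of $X$ after $t_i$, if there is one. The round is early if $t_{i+1}<D_i$, and late otherwise. Put $a_i'=X(t_{i+1})$. The output is $\mathsf O$'s opening letter at $0$, then $b_i$ on $(t_i,t_{i+1})$ and $b_i'$ at $t_{i+1}$.

If round $i$ is blamed, then $t_i$ or $t_{i+1}$ is a jump of $X$. If there were finitely many ticks, the times would be bounded. There would then be finitely many blamed rounds, and $\mathsf O$ would lose. Hence there are infinitely many ticks and $\mathcal A$ accepts. The output is FV, $(t_i)$ is a sample sequence, and the specification holds.

We check the mode. At time $0$ it follows from the order of the opening moves. For $r>0$, let $t_i$ be the last sample time below $r$. The restriction $X|_{[0,r)}$ determines $t_i$, the deadline $D_i$, and the play through step 2 of round $i$. The output at $r$ is $b_i$ if $r<D_i$, and $c_i$ if $r=D_i$. The only exception is causal mode with $X(r)\ne a_i$. Then $t_{i+1}=r$, and the output is determined by this history together with $X(r)$.

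*From an operator to a strategy.* Let $F$ realize $\mathcal A$. Player $\mathsf O$ builds an input on $[0,t_i]$ from the letters played, and keeps his output in agreement with $F$. He opens with the value prescribed by $F$.

Given $a_i$, let $X_i$ be the input so far followed by the constant $a_i$, and let $Y_i=F(X_i)$. Let $D_i$ be the minimum of $N_i$ and the first jump of $Y_i$ after $t_i$, if there is one. He plays
$$b_i=Y_i(t_i^+),\qquad c_i=Y_i(D_i),\qquad f_i=1\iff D_i=N_i.$$
Put $t_{i+1}=(t_i+D_i)/2$ in an early round, and $t_{i+1}=D_i$ in a late round. Extend the input by $a_i$ on $(t_i,t_{i+1})$ and by $a_i'$ at $t_{i+1}$.

If $\mathsf O$ may choose $b_i'$, he follows $F$. Otherwise $b_i'=Y_i(t_{i+1})$. This agrees with $F$, because either $a_i'=a_i$ or $F$ is strongly causal.

If there are infinitely many ticks, the play is a code of $(X,F(X))$ for an FV input $X$, so $\mathcal A$ accepts.

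Suppose there are finitely many ticks and finitely many blamed rounds. Then from some round on, every round is late, $D_i<N_i$, and all the $X_i$ are the same signal $X$. So $t_{i+1}=D_i$ is a jump of $F(X)$ for all large $i$. These times are bounded, which contradicts the finite variability of $F(X)$. Thus $\mathsf O$ wins every play. ∎

### 6.2 Reduction to parity games

A vertex stores the state of $\mathcal A$, the previous input letter, the moves of the current round, and the largest priority $m$ seen since the last tick. This gives $O(n(d+1)|A|^3|B|^3)$ vertices.

A vertex that ends a round has priority

- $m+2$ if the round is a tick, after which $m$ is reset;
- $2$ if the round is blamed and is not a tick;
- $1$ otherwise.

All other vertices have priority $1$.

With infinitely many ticks, the largest recurring priority is two more than that of the run of $\mathcal A$. With finitely many ticks, it is $2$ if infinitely many rounds are blamed, and $1$ otherwise. So this parity condition is exactly the winning condition of Section 6.1.

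Parity games have positional winning strategies [20]. For such a strategy, the operator built in Lemma 12 is a finite-state controller with one timer. The timer is always set either to the next integer or halfway to it.

### 6.3 Reduction from parity games

Take a parity game between $\mathsf I$ and $\mathsf O$. By adding vertices of priority $0$, we may assume that each vertex has exactly two outgoing edges, numbered $0$ and $1$.

Let $A=\{0,1,\#\}$ and $B=\{0,1\}$. An *event* is a time $t$ with $X(t)\ne\#$. Call $X$ *proper* if its set of events is infinite and has empty interior. By finite variability, the events then form an increasing sequence tending to infinity.

A token starts at the initial vertex. At an event $t$, it follows edge $X(t)$ if $\mathsf I$ owns its vertex, and edge $Y(t)$ otherwise. The specification says that if $X$ is proper, then the resulting path is winning for $\mathsf O$.

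An automaton of linear size recognizes this specification, independently of the sample sequence. It stores the token's vertex and whether the next letter describes a point or an interval. It enters an accepting sink on an interval letter whose input is not $\#$. It shows the priority of the vertex just after each move of the token, and priority $0$ at all other steps.

Suppose $\mathsf O$ wins the parity game, and fix a positional winning strategy. At time $t$, output the edge it prescribes at the vertex reached through the events in $[0,t)$. Output $0$ if that vertex belongs to $\mathsf I$, or if $[0,t)$ contains infinitely many events. This defines a strongly causal operator with FV outputs, and it realizes the specification.

Suppose $\mathsf I$ wins the parity game, and let $F$ be any causal operator. Place events at the times $0,1,2,\dots$. The token's vertex before event $j$ is determined by $X|_{[0,j)}$, so we can choose $X(j)$ according to $\mathsf I$'s winning strategy. The resulting pair $(X,F(X))$ violates the specification.

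Thus, in either mode, the specification is realizable exactly when $\mathsf O$ wins the parity game. This completes the proof of Theorem 3. ∎
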